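\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\title{Long Conversations in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\MC}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
In the model of Mao, Paes Leme and Wang, a buyer and a seller take turns sending verifiable signals before the seller posts a price. Two rounds yield efficient trade when the buyer has two types, and the best known lower bound for any instance was three rounds. Our main result is that no fixed number of rounds is enough: for every $m\ge3$ there is an instance with two seller types and $m$ buyer types that needs at least $2m-2$ rounds. For $m=3$ and costs below values we prove a matching upper bound, which settles the smallest open case of their Efficient Communication Conjecture. The general conjecture remains open. We show that it fails if the buyer's value may depend on the seller's type: in a trading game with two types per side, every non-degenerate prior leads to a conversation that never ends.
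\end{abstract}

\section{Introduction}

We ask how long two traders must talk before they trade efficiently. The setting is that of Mao, Paes Leme and Wang \cite{mpw}. A seller with a private cost and a buyer with a private value alternate in sending verifiable signals, and afterwards the seller posts a price. Each message is the best one for its sender among those the listener is willing to hear.

Those authors proved that a conversation whose payoffs stop improving has reached efficiency. Their \emph{Efficient Communication Conjecture} says that with finitely many types it always does stop. The available evidence pointed to very short conversations. One round suffices if the cost is known, two suffice if the buyer has two types, and no instance was known to need more than three.

To see why a conversation might drag on, picture Sally, a seller whose cost is usually low and occasionally high, and Bob, her customer. When her cost is high, she prices many of Bob's types out of the market. Bob can talk that price down, but only by disclosing information that the low-cost Sally uses to charge him more. How much he will disclose depends on how likely he finds the high cost, and this belief is under Sally's control. So she acts as a monopolist. She makes the high cost just likely enough for Bob to pay for one concession, and she keeps the others for later.

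\paragraph{Long Conversations in Bilateral Trade} Our main result (Theorem~\ref{thm:main}) is that this can go on for as long as there are buyer types to exclude. With two seller types and $m$ buyer types, efficiency can require $2m-2$ rounds. The two sides of the market therefore play very different roles: a binary buyer guarantees a two-round conversation, while a binary seller guarantees no bound independent of $m$. The lower bound is tight for $m=3$: we show that four rounds always suffice there when costs lie below values (Theorem~\ref{thm:three}).

\paragraph{A game with endless communication} We close with a trading game in which Sally's type is the variety she sells and Bob's type is the variety he prefers. Each has two types. When Sally's type is known this is ordinary bilateral trade. Yet every non-degenerate prior has infinite message complexity (Theorem~\ref{thm:match}).

\paragraph{What remains open} We do not resolve the conjecture. Our lower bound is finite for each instance, and the game with endless communication is outside the private-values setting for which the conjecture was made. The results restrict what a proof could look like: its bound must grow with the number of buyer types, and it must use more than the efficiency of one-sided disclosure.

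\paragraph{Techniques} We first solve two rounds in closed form for a binary seller and any number of buyer types. Sally's message turns out to be a monopoly pricing problem against a shifted copy of Bob's demand curve. Later rounds are much harder, because beliefs are high-dimensional, payoffs are discontinuous and the listener's veto may bind. We avoid computing them. Since communication is voluntary, the payoffs of short protocols confine those of all longer ones to an interval. We build a ladder of beliefs, with one rung per buyer type, such that a message that skips a rung would put the payoffs outside this interval.

\paragraph{Related Work} The closest work is \cite{mpw}, whose model extends Bayesian persuasion \cite{kg} and uses the splitting and concavification of Aumann and Maschler \cite{am}. Bergemann, Brooks and Morris \cite{bbm} solved the case of a known cost by peeling off equal-revenue markets. Deng, Li, Tang and Zhang \cite{dltz} extended this to a random cost and gave a polynomial-size linear program for one round. The basic markets in Lemma~\ref{lem:one} are their extremal markets for two costs, and our decomposition follows the peeling idea of these two papers. Arieli et al.\ \cite{abmt} study one round with a worst-case cost.

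Conversations of unbounded length appear in the work of Aumann and Hart on bi-martingales and cheap talk \cite{ah86,ah03}. Their cyclic splitting pattern is the idea behind Section~\ref{sec:match}. Koessler et al.\ \cite{klrt} study long disclosure by designers with opposed interests. Paes Leme et al.\ \cite{pssz} show that infinitely many rounds can be needed with binary types when an outside designer maximizes welfare subject to ex-post participation. In our setting the traders choose their own messages.

\section{Games with Interactive Communication}\label{sec:model}

We recall the model of \cite{mpw}.

\subsection{Base game}
Sally's cost $\theta_S\sim\D_S$ and Bob's value $\theta_B\sim\D_B$ are independent and finitely supported. The pair $(\D_S,\D_B)$ is the \emph{state}. Sally posts the lowest of her profit-maximizing prices, and Bob buys if his value is at least the price. Their expected payoffs are $\pi^0_S$ and $\pi^0_B$. The efficient welfare is $W^*=\E(\theta_B-\theta_S)^+$.

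\subsection{Communication Protocol}
Rounds are counted backwards, so round $1$ is the last message. In an odd round $t$ Bob chooses a \emph{refinement} of $\D_B$, that is, a random posterior with mean $\D_B$. In an even round Sally refines $\D_S$. The resulting states are the \emph{children}, and $\pi^t_i$ is the expectation of $\pi^{t-1}_i$ over them.

A refinement is \emph{voluntary} if it gives both agents at least $\pi^{t-1}_i$ at the current state. The sender chooses the voluntary refinement with the highest own payoff and breaks ties in favor of the listener. As in \cite{mpw}, we take these maxima to exist.

\subsection{Message Complexity}
Payoffs are nondecreasing in $t$. The \emph{message complexity} $\MC(\D_S,\D_B)$ is the first $t$ at which they equal their limit, or $\infty$ if there is none. A state is \emph{efficient at round $t$} if $\pi^t_S+\pi^t_B=W^*$. Such a state keeps its payoffs at every larger $t$. A state is efficient at round $t$ exactly when almost all its children are efficient at round $t-1$. We use two known results.

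\begin{lemma}[\cite{bbm}]\label{lem:bbm}
If $\D_S$ is a point mass, the state is efficient at round $1$ and $\pi^1_S=\pi^0_S$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.2 and Lemma 3.4]{mpw}}]\label{lem:mpw}
Let $\MC(\D_S,\D_B)=t<\infty$. (a) In bilateral trade, the state is efficient at round $t$. (b) If $t\ge1$, its children in round $t$ have message complexity at most $t-1$.
\end{lemma}

The proof of (b) in \cite{mpw} uses only the equilibrium conditions, so (b) holds for any base game.

\section{Long Conversations in Bilateral Trade}

\subsection{Numerical example}\label{sec:example}

Let Bob's value be uniform on $\{3,6,12\}$, and let Sally's cost be $2$ with probability $1/10$ and $0$ otherwise. Then $W^*=204/30$. The formulas proved below give these payoffs.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $t=0$ & $t=1$ & $t=2$ & $t=3$ & $t=4$\\ \hline
$30\,\pi^t_S$ & 118 & 118 & 122 & 122 & 123\\
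$30\,\pi^t_B$ & 54 & 81 & 81 & 81 & 81
\end{tabular}
\end{center}
With two rounds, Sally either reveals the low cost or raises the probability of the high cost to $1/3$. Bob then discloses enough for the value $6$ to be served, but not the value $3$. With a third round he could obtain that concession too. However, the required disclosure pays off only when the high cost has probability at least $1/7$. It takes a fourth round for Sally to move his belief there.

\subsection{No Bound on the Number of Rounds}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $m\ge3$ there is a bilateral trade instance with two seller types and $m$ buyer types that is not efficient at round $2m-3$. In particular, $\MC(\D_S,\D_B)\ge 2m-2$.
\end{theorem}

The proof uses optimality only in rounds $1$ to $4$. The inefficiency therefore persists however the earlier messages are chosen, provided they are voluntary. We first characterize $\pi^1$ and $\pi^2$, then construct the instance, and finally show that neither agent skips a rung.

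\subsubsection{Notation}
The costs are $0$ and $1$, and the values are $1<v_1<\dots<v_m$. Any two costs below all values reduce to this case by shifting and scaling. Put $w_k=v_k-1$, $w_0=0$ and $w_{m+1}=\infty$.

A state $(\lambda,p)$ gives weight $\lambda$ to the low cost, weight $1$ to the high cost, and weight $p_k\ge0$ to the value $v_k$. We multiply all payoffs by the total weight $(1+\lambda)\sum_kp_k$, so they are homogeneous in $p$. Write
\[
S^t=\pi^t_S,\qquad U^t=W^*-\pi^t_B .
\]
Since $W^*$ is linear in each distribution, Sally maximizes $S$ and Bob minimizes $U$. Efficiency means $S^t=U^t$, and voluntary communication gives
\begin{equation}\label{eq:nest}
S^t\le S^{t+1}\le U^{t+1}\le U^t .
\end{equation}
Let $P_k=\sum_{i\ge k}p_i$, with $P_{m+1}=0$, and define
\[
L=\max_k v_kP_k,\qquad H=\max_k w_kP_k,\qquad g=L-H,\qquad Q_k=(P_k-g)^+ .
\]
Here $L$ and $H$ are the monopoly profits at the two costs, and $Q$ is the shifted demand curve. From $v_iP_i=w_iP_i+P_i$ we get
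\begin{equation}\label{eq:cross}
v_iP_i=L\ \Rightarrow\ P_i\ge g,\qquad\qquad w_iP_i=H\ \Rightarrow\ P_i\le g .
\end{equation}
In particular $Q_m=0$.

We describe a message of Sally by the posterior odds $\lambda'$, distributed conditionally on the high cost. The only constraint is $\E\lambda'\le\lambda$, and the remaining low-cost weight is fully revealed. By Lemma~\ref{lem:bbm}, for even $t\ge2$,
\begin{equation}\label{eq:sally}
S^t(\lambda,p)=\E\,S^{t-1}(\lambda',p)+(\lambda-\E\lambda')L(p),
\end{equation}
and the same holds for $U$.

\subsubsection{Characterizing $\pi^1$}

\begin{lemma}\label{lem:one}
Let $w_{k-1}<\lambda\le w_k$, with $k=1$ if $\lambda=0$. Then
\[
S^1=\lambda L+H+\lambda Q_k,\qquad U^1=S^1+\sum_{i<k}w_i(Q_i-Q_{i+1}).
\]
\end{lemma}

\begin{proof}
Since $S^0=\lambda L+H$ is convex in $p$, Sally accepts every refinement. Put $G_j=L+Q_j=\max(L,H+P_j)$ and $\alpha_j=\min(\lambda,w_j)-w_{j-1}$ for $j\le k$. By summation by parts, the claimed value of $U^1$ is
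\[
\hat U=\lambda L+H+\sum_i\min(w_i,\lambda)(Q_i-Q_{i+1})=H+\sum_{j\le k}\alpha_jG_j ,
\]
which is convex in $p$.

If the high-cost Sally prices at $v_l$, then $U^0\ge\lambda L+H+\sum_{i<l}w_ip_i$. Also $Q_l=0$ by \eqref{eq:cross}, and $0\le Q_i-Q_{i+1}\le p_i$. So $U^0\ge\hat U$, and Jensen's inequality gives $U^1\ge\hat U$.

For the reverse inequality, take a set $X$ of indices and $l\in X$ such that no $i\in X$ satisfies $k\le i<l$. The corresponding \emph{basic market} $x$ has support $X$ and tails
\[
P_i(x)=v_l/v_i\quad(i\in X,\ i\le l),\qquad P_i(x)=w_l/w_i\quad(i\in X,\ i\ge l).
\]
In $x$ the optimal prices are the $i\in X$ with $i\le l$ at the low cost, and those with $i\ge l$ at the high cost. Hence $g(x)=1=P_l(x)$. The only lost trades are between the high cost and types $i<l$, all of which have $w_i\le\lambda$. Therefore $U^0(x)=\hat U(x)$ and $G_k(x)=L(x)$.

Consider all ways to write $p=r+\sum_x\mu_xx$ with $r,\mu\ge0$ and $\hat U(p)=\hat U(r)+\sum_x\mu_x\hat U(x)$. They form a nonempty compact set. Choose one that minimizes the total weight of $r$, and suppose $r\ne0$. Until the end of this step, $P_i$ and $g$ without an argument refer to $r$.

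Let $X$ be the support of $r$ and let $h=\max(g,P_k)$. Let $l$ be the first index of $X$ with $P_l\le h$, which exists by \eqref{eq:cross}. Every $i\in X$ with $i\ge k$ has $i\ge l$, so $(X,l)$ defines a basic market $x$. On vectors supported in $X$, each of $H,G_1,\dots,G_k$ is a maximum of linear forms indexed by prices in $X$. Every form that attains the maximum at $r$ also attains it at $x$:
\begin{itemize}
\item A price $i$ that is optimal for the high cost at $r$ has $P_i\le g\le h$. So $i\ge l$, and $i$ is optimal at $x$.
\item If $G_j(r)=H(r)+P_j$, then $P_j\ge h\ge P_l$, so $j\le l$. Thus $P_j(x)\ge1$ and $G_j(x)=H(x)+P_j(x)$.
\item If $G_j(r)=L(r)$, then $P_k\le P_j\le g=h$. Every $i\in X$ with $i\ge j$ has $i\ge l$, so $P_j(x)\le1$ and $G_j(x)=L(x)$. A price $i$ that is optimal for the low cost at $r$ has $P_i\ge g\ge P_l$. So $i\le l$, and $i$ is optimal at $x$.
\end{itemize}
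Hence $\hat U(r-\epsilon x)=\hat U(r)-\epsilon\hat U(x)$ for small $\epsilon>0$, contradicting minimality. So $r=0$, and this refinement shows that $U^1=\hat U$.

Finally, every optimal refinement attains equality in Jensen's inequality for $H$ and for $\alpha_kG_k$. It therefore gives Sally $\lambda\E L+\E H\le\lambda G_k(p)+H(p)$. The refinement into basic markets attains this bound, and Bob breaks ties in her favor.
\end{proof}

\subsubsection{Characterizing $\pi^2$}

Let $R=\max_{k\le m}w_kQ_k$ be the monopoly revenue of the shifted demand curve, and let $\kappa<m$ be its smallest maximizer. Put
\[
D=\sum_{i<\kappa}w_i(Q_i-Q_{i+1}),\qquad \Sigma(\lambda,p)=\lambda L+H+R .
\]

\begin{lemma}\label{lem:two}
The function $S^2$ is convex in $p$. For all $\lambda$ we have $U^2\le\Sigma+D$ and $U^2-S^2\le D$. For $\lambda\ge w_\kappa$ we have $S^2=\Sigma$ and $U^2=\Sigma+D$.
\end{lemma}

\begin{proof}
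Fix $p$, and put $s(\lambda)=S^1-\lambda L-H$ and $u(\lambda)=U^1-\lambda L-H$. By Lemma~\ref{lem:one}, $u$ is concave and nondecreasing, so Bob accepts every refinement. Thus Sally maximizes $\E s(\lambda')$ subject only to $\E\lambda'\le\lambda$. Each $S^1(\lambda',\cdot)=\lambda'G_k+H$ is convex, so by \eqref{eq:sally} $S^2$ is a supremum of convex functions of $p$.

If $R=0$, then $s=u=0$ and we are done. Otherwise the maximum of $s$ is $R$, and its smallest maximizer is $w_\kappa$. For $\lambda\ge w_\kappa$ Sally obtains $R$. The best way to do so for Bob is $\lambda'=w_\kappa$, and $u(w_\kappa)=R+D$. For $\lambda<w_\kappa$ we have $u(\lambda)\le R+D$ and $u(\lambda)-s(\lambda)\le D$, and we apply \eqref{eq:nest}.
\end{proof}

It follows that Sally accepts every refinement in round $3$. So $U^3$ is the lower convex hull of $U^2$ in $p$.

\subsubsection{The ladder}

Let $K=m-1$. For a small $\gamma>0$ define $\delta_k=\gamma^{(K-k)^2}$, $a_1=1$ and $a_{k+1}=a_k+\delta_k$ for $k<K$. The rungs of the ladder are the points $(y_k,D_k)$, where
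\[
y_k=\frac1{a_ka_{k+1}}\quad(k<K),\qquad y_K=0,\qquad D_k=\sum_{i<k}\Big(1-\frac{a_i}{a_{i+1}}\Big).
\]
Its slopes are $\Lambda_k=(D_{k+1}-D_k)/(y_k-y_{k+1})$ for $k<K$, and we set $\Lambda_K=4$. As $\gamma\to0$, for $k<K$,
\[
y_k-y_{k+1}\sim\delta_{k+1},\qquad D_{k+1}\sim\delta_k,\qquad \Lambda_k\sim\delta_k/\delta_{k+1}=\gamma^{2(K-k)-1}.
\]
Moreover $\delta_k^2/\delta_{k+1}=\delta_{k-1}/\gamma^2$. We can therefore fix $\gamma$ so that $a_K\le2$ and
\begin{align}
\Lambda_{k+1}&\ge2\Lambda_k && (1\le k<K),\label{eq:L1}\\
8D_k&<\Lambda_k(y_{k-1}-y_k) && (2\le k\le K),\label{eq:L2}\\
8D_k&<\Lambda_k(y_k-y_{k+1}) && (2\le k<K).\label{eq:L3}
\end{align}
Let $\bar y_k=(y_{k-1}+y_k)/2$ for $k\ge2$. For a large $N$, Bob's values are given by
\[
w_k=Na_k\quad(k\le K),\qquad w_m=N^3 .
\]
We measure a state with $L(p)=1$ by
\[
\Lambda=\lambda/N^2,\qquad y(p)=N^2g(p),\qquad d(p)=\sum_{k\le K}(1-v_kP_k).
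\]
Call $p$ \emph{$C$-flat} if $L(p)=1$ and $d(p)\le CN^{-2}$. From now on $N\to\infty$ with $K$, $\gamma$ and $C$ fixed. All error terms are uniform over the states considered.

The first lemma says that near the equal-revenue distribution, the loss after two rounds is governed by $y$.

\begin{lemma}\label{lem:price}
Suppose $L(p)=1$, $d(p)\le N^{-3/2}$ and $y=y(p)\le2$. Then $H=w_mP_m$ and $R=1-o(1)$. Moreover:
\begin{enumerate}
\item[(a)] if $y\ge y_k+N^{-1/4}$, then $D\le D_k+o(1)$;
\item[(b)] if $y\le y_1-N^{-1/4}$, then $D>0$;
\item[(c)] $D\ge D_k+\Lambda_k(y_k-y)-o(1)$ for every $k<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le K$ we have $P_k=1/(Na_k)+O(N^{-2})$. Thus $w_kP_k\le1-P_k<1-g=H$, which gives $H=w_mP_m$. Also $Q_k=P_k-g>0$, and
\[
w_kQ_k=v_kP_k-P_k-w_kg=1-\frac{\phi_k}{N}+O(N^{-3/2}),\qquad\text{where }\phi_k=\frac1{a_k}+a_ky .
\]
So $R=1-o(1)$. Since $w_i(P_i-P_{i+1})=1-a_i/a_{i+1}+o(1)$ for $i<K$, we also get $D=D_\kappa+o(1)$.

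For $k<K$ we have $\phi_{k+1}-\phi_k=\delta_k(y-y_k)$, and the $y_k$ are decreasing. Hence $y\ge y_k+N^{-1/4}$ forces $\kappa\le k$, and $y\le y_k-N^{-1/4}$ forces $\kappa>k$. This proves (a) and (b), and it shows that $y\ge y_\kappa-N^{-1/4}$. By \eqref{eq:L1} the rungs lie on a convex curve, so $D_\kappa\ge D_k+\Lambda_k(y_k-y_\kappa)$. This proves (c).
\end{proof}

Bob can raise $y$ by sometimes revealing his top value. He pays $\Lambda$ for each unit of $y$.

\begin{lemma}\label{lem:option}
Let $k\le K$, and let $p$ be $C$-flat with $y=y(p)\le y_k+N^{-1/4}$. For every $\lambda\ge0$,
\[
U^3(\lambda,p)-\Sigma(\lambda,p)\le\Lambda\big(y_k-y+o(1)\big)+D_k+o(1).
\]
\end{lemma}

\begin{proof}
Split $p$ into $\epsilon e_m$ and $r=p-\epsilon e_m$, where $e_m$ is the last unit vector. For $\epsilon=O(N^{-5})$, the quantities $v_jP_j$ with $j\le K$ fall by $O(N^{-4})$, while $H(r)=H(p)-\epsilon N^3$. So some $\epsilon=O(N^{-5})$ achieves $N^2g(r)=y_k+2N^{-1/4}$.

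Then $L(r)=1-O(N^{-2})$, and Lemma~\ref{lem:price} applies to $r/L(r)$. It gives $D(r)\le D_k+o(1)$ and $R(r)=R(p)+o(1)$. The split preserves the total of $H$, and it raises the total of $L$ by
\[
L(r)+\epsilon v_m-L(p)=g(r)-g(p)+\epsilon=N^{-2}\big(y_k-y+o(1)\big).
\]
Now use $U^2(\lambda,e_m)=\lambda v_m+w_m$ and $U^2\le\Sigma+D$ at $r$.
\end{proof}

\subsubsection{Neither agent skips a rung}

Consider any refinement by Bob of a vector $p$ with $L(p)=1$. It raises the expectation of $L$ to some $1+\ell\ge1$. Reweight the children in proportion to their value of $L$, and rescale each one to $L(p')=1$. The expectation of any homogeneous function $f$ over the original children then equals $(1+\ell)\E f(p')$. Convexity of $H$ and linearity of the $P_k$ give
\begin{equation}\label{eq:drift}
\E\,y(p')\le y(p)+N^2\ell,\qquad \E\,d(p')\le d(p)+K\ell .
\end{equation}
For $\lambda\ge w_K$, Lemma~\ref{lem:two} gives $S^2=\Sigma=(\lambda-w_K)L+\Sigma(w_K,\cdot)$, and the last term is convex. Hence
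\begin{equation}\label{eq:leak}
(1+\ell)\,\E\,S^2(\lambda,p')\ge\Sigma(\lambda,p)+(\lambda-w_K)\ell .
\end{equation}

\begin{lemma}[Bob]\label{lem:bob}
For every $C$ there is a $C'$ such that the following holds for all large $N$. Let $2\le k\le K$ and $\Lambda\ge\Lambda_k/4$, and let $p$ be $C$-flat with $y(p)\le y_k+N^{-1/4}$. In any odd round $t\ge3$, with positive probability the child $p'$ is $C'$-flat and has $y(p')\le\bar y_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:nest} and \eqref{eq:leak}, Bob's message satisfies
\[
U^3(\lambda,p)\ge S^t(\lambda,p)\ge\Sigma(\lambda,p)+(\lambda-w_K)\ell .
\]
Since $w_K/\lambda=o(1)$, Lemma~\ref{lem:option} gives $N^2\ell\le y_k-y(p)+4D_k/\Lambda_k+o(1)$. By \eqref{eq:drift} and \eqref{eq:L2}, $\E\,y(p')$ is below $\bar y_k$ by a constant margin, and $\E\,d(p')=O(N^{-2})$.

Both quantities are nonnegative. By Markov's inequality, $y(p')\le\bar y_k$ has probability at least some constant $c>0$. For large enough $C'$, the event $d(p')>C'N^{-2}$ has probability at most $c/2$.
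\end{proof}

\begin{lemma}[Sally]\label{lem:sally}
For every $C$, the following holds for all large $N$. Let $2\le k<K$ and $\Lambda\ge\Lambda_{k+1}/4$, and let $p$ be $C$-flat with $y=y(p)\le\bar y_{k+1}$. In any even round $t\ge4$, with positive probability the child has finite odds $\lambda'\ge N^2\Lambda_k/4$.
\end{lemma}

\begin{proof}
We first compute what Sally can secure by moving to $\lambda_0=N^2\Lambda_k/2$. Note that $\lambda_0\le\lambda$ by \eqref{eq:L1}. Consider Bob's optimal message in round $3$ at $(\lambda_0,p)$. From $U^2=S^2+D$, inequality \eqref{eq:leak} and Lemma~\ref{lem:option},
\begin{equation}\label{eq:compare}
(\lambda_0-w_K)\ell+\E D(p')\le\tfrac12\Lambda_k(y_k-y)+D_k+o(1).
\end{equation}
In particular $\ell=O(N^{-2})$. By \eqref{eq:drift}, the event $d(p')>N^{-3/2}$ has probability $o(1)$.

Outside this event, the bound of Lemma~\ref{lem:price}(c) holds for $p'$. Indeed, the lemma applies if $y(p')\le2$. If $y(p')>2$, then $D_k+\Lambda_k(y_k-y(p'))\le D_1=0$ by convexity of the ladder. Since this expression is bounded above by a constant for every $p'$, taking expectations and using \eqref{eq:drift} gives
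\[
\E D(p')\ge D_k+\Lambda_k(y_k-y-N^2\ell)-o(1).
\]
Substituting into \eqref{eq:compare} yields $N^2\ell\ge y_k-y-o(1)$. By \eqref{eq:leak},
\[
S^3(\lambda_0,p)-\Sigma(\lambda_0,p)\ge\tfrac12\Lambda_k(y_k-y)-o(1).
\]
Bob accepts the move to $\lambda_0$ in round $4$. To see this, let him use at $\lambda_0$ his optimal round-$3$ refinement for $\lambda$. By Lemma~\ref{lem:two} this shows $U^3(\lambda_0,p)+(\lambda-\lambda_0)L(p)\le U^3(\lambda,p)$. So \eqref{eq:sally} and \eqref{eq:nest} give
\[
S^t(\lambda,p)-\Sigma(\lambda,p)\ge S^4(\lambda,p)-\Sigma(\lambda,p)\ge\tfrac12\Lambda_k(y_k-y)-o(1).
\]

Now suppose that in round $t$ we had $\lambda'<N^2\Lambda_k/4$ almost surely. By \eqref{eq:sally}, the bound $S^{t-1}\le U^3$ and Lemma~\ref{lem:option},
\[
S^t(\lambda,p)-\Sigma(\lambda,p)\le\tfrac14\Lambda_k(y_k-y)+D_k+o(1).
\]
Since $y_k-y\ge(y_k-y_{k+1})/2$, the last two displays contradict \eqref{eq:L3}.
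\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the following claim by induction on $k=2,\dots,K$. For every $C$ and all large $N$, each state with $p$ $C$-flat, $y(p)\le\bar y_k$ and $\Lambda\ge\Lambda_k/4$ is inefficient at round $2k-2$.

For $k=2$, Lemmas~\ref{lem:two} and~\ref{lem:price}(b) give $U^2-S^2=D>0$. Next take a state as in the claim for $k+1$. In round $2k$, Lemma~\ref{lem:sally} leads with positive probability to a state with the same $p$ and $\Lambda\ge\Lambda_k/4$. In round $2k-1$, Lemma~\ref{lem:bob} leads from there with positive probability to a state as in the claim for $k$. That state is inefficient at round $2k-2$, so the original state is inefficient at round $2k$.

Our instance has $\lambda=N^2$ and the equal-revenue distribution $P_k=1/v_k$ for all $k\le m$, up to normalization. It satisfies $L=1$, $d=0$, $y=N^2/v_m\le N^{-1/4}$ and $\Lambda=\Lambda_K/4$. By Lemma~\ref{lem:bob} with $k=K$ and the claim, it is inefficient at round $2K-1=2m-3$. The bound on $\MC$ follows from Lemma~\ref{lem:mpw}(a).
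\end{proof}

\subsection{Short protocol for three buyer types}

\begin{theorem}\label{thm:three}
If Sally has two types, Bob has three, and both costs are below all values, then every state is efficient at round $4$.
\end{theorem}

\begin{proof}
We picture vectors $p$ up to scaling, as points of a triangle. By Lemma~\ref{lem:two}, a state is efficient at round $2$ unless $p$ lies in $T=\{p:D(p)>0\}$. We claim that
\[
T=\big\{p>0:\ (w_2-w_1)(L-w_3P_3)<w_2P_2-w_1P_1\big\},
\]
and that $H=w_3P_3$ and $D=w_1p_1$ on $T$.

If $D>0$, then $\kappa=2$, $p_1>0$ and $P_2>g$. By \eqref{eq:cross}, $H=w_3P_3$ and $p_2,p_3>0$, and the displayed inequality is $w_1Q_1<w_2Q_2$. Conversely, the displayed inequality implies $L-w_3P_3<P_2$. So $w_iP_i\le L-P_2<w_3P_3$ for $i\le2$. Hence $H=w_3P_3$, $g<P_2$, $\kappa=2$ and $D=w_1p_1$. This proves the claim.

Thus $T$ is an open convex polygon, and its boundary points are efficient at round $2$. Assume it is nonempty. If Bob can split $p$ into such boundary points along a set where $S^2$ is linear, then $U^3=S^2$ and the state is efficient at round $3$.

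\emph{Case 1: $\lambda\le w_2$.} For $\lambda\le w_1$, Lemma~\ref{lem:one} already gives efficiency. For $\lambda\in[w_1,w_2]$ and $p$ in the closure $\bar T$, we have $Q_2\le Q_1$ and $w_2Q_2\ge w_1Q_1$. So $S^2$ interpolates between the two values $S^1(w_j,p)=w_j(H+P_j)+H$, $j=1,2$. It is linear on $\bar T$, and Bob splits $p$ into the vertices of $\bar T$.

\emph{Case 2: $\lambda>w_2$.} Put $\Phi=w_2P_2+(1+w_2)w_3P_3$. Then $S^2=\Sigma\ge(\lambda-w_2)L+\Phi$ everywhere, with equality on $\bar T$. The function $L$ is linear on three convex regions, which meet along three segments issuing from the equal-revenue point $p^*$. The intersection of each region with $\bar T$ has all its vertices on $\partial T$, except possibly $p^*$. So we are done if $p^*\notin T$.

Otherwise, let the three segments leave $T$ at $b^1,b^2,b^3$, and let $\Gamma$ be the triangle they span. Removing the corner triangle $p^*b^ib^j$ from each intersection leaves a polygon with all vertices on $\partial T$. Hence every $p$ outside the interior of $\Gamma$ is efficient at round $3$.

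Let $M$ be the linear function that agrees with $L$ at the three points $b^i$. Each $v_kP_k-M$ vanishes on one side of $\Gamma$ and is negative at the opposite vertex, so $\{L\le M\}=\Gamma$. Put $\psi=(M-L)^+$ and $\lambda^*=w_2+D(p^*)/\psi(p^*)$. We claim that
\begin{equation}\label{eq:three}
U^3=S^2+\big(\min(\lambda,\lambda^*)-w_2\big)\psi .
\end{equation}
The right side is convex, because it is a mixture of $S^2$ and
\[
S^2+(\lambda-w_2)\psi=\max\big(S^2,\ (\lambda-w_2)M+\Phi\big).
\]
For $p$ inside $\Gamma$, the weight of $p^*$ in the corner triangle containing $p$ is $\psi(p)/\psi(p^*)$. Hence $(\lambda^*-w_2)\psi(p)\le w_1p_1=D(p)$. So the right side of \eqref{eq:three} is at most $U^2$, and therefore at most $U^3$. Inside $\Gamma$, Bob attains it by splitting $p$ into $b^1,b^2,b^3$ if $\lambda\le\lambda^*$, and into the vertices of the corner triangle if $\lambda\ge\lambda^*$. This proves \eqref{eq:three}.

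For $\lambda\le\lambda^*$ the first split is efficient and Bob breaks ties in favor of Sally, so the state is efficient at round $3$. For $\lambda\ge\lambda^*$, equation \eqref{eq:three} shows that $U^3-\lambda L$ does not depend on $\lambda$. In round $4$, Sally can move to $\lambda'=\lambda^*$. This leaves Bob's payoff unchanged and gives her $U^3$, so $S^4=U^4$.
\end{proof}

In the example of Section~\ref{sec:example}, halving all costs and values gives $w=(\frac12,2,5)$ and $p^*=(2,1,1)$. The points $b^i$ are $(9,3,4)$, $(15,8,7)$ and $(0,1,1)$, and their sum is $12p^*$. So $\psi(p^*)=\frac14$, $D(p^*)=1$ and $\lambda^*=6$, which corresponds to the probability $1/7$. For $\lambda>\lambda^*$ the mixture above puts positive weight on $S^2$, so Jensen's inequality is tight for $S^2$ and $S^3=S^2$. The example of \cite{mpw} has the same types and $\lambda=4<\lambda^*$. Its message complexity, shown there to be at least $3$, is exactly $3$.

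\section{A Matching Game (with Endless Communication)}\label{sec:match}

Sally now sells one of two varieties, $\theta_S\in\{0,1\}$, at zero cost. Bob prefers the variety $\theta_B\in\{0,1\}$. The good is worth $3$ to him if $\theta_B=\theta_S$ and $1$ otherwise. After the conversation Sally posts a price, and Bob inspects the good and buys if it is worth at least that price. Types are independent. With $p=\Pr[\theta_B=1]$ and $q=\Pr[\theta_S=1]$,
\begin{align*}
\pi^0_S&=q\max(1,3p)+(1-q)\max(1,3-3p),\\
\pi^0_B&=2qp\,\one\{p\le\tfrac13\}+2(1-q)(1-p)\,\one\{p\ge\tfrac23\}.
\end{align*}
Trade is always desirable, so $W^*$ is the expected value of the good. Call a state \emph{interior} if $0<p,q<1$.

\begin{theorem}\label{thm:match}
In the matching game, every interior state is inefficient at every round and has infinite message complexity.
\end{theorem}

\begin{proof}
We first record what full revelation gives its sender. If $p\in\{0,1\}$, the state is efficient at round $0$, so Bob gets $0$ at every round. If $q\in\{0,1\}$, the game is ordinary bilateral trade with a known cost. By Lemma~\ref{lem:bbm}, Sally then gets $\pi^0_S$ at every round. Since $\pi^0_S$ is linear in $q$, full revelation by Sally always gives her $\pi^0_S$.

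Next we show that every interior state satisfies
\begin{equation}\label{eq:strict}
\pi^1_B>0\qquad\text{and}\qquad\pi^2_S>\pi^0_S .
\end{equation}
Since $\pi^0_S$ is convex in $p$, the function $\pi^1_B$ is the concave hull of $\pi^0_B$ in $p$. It is therefore positive in the interior. It is also convex in $q$, so Bob accepts every refinement in round $2$.

For the second inequality, assume by symmetry that $p<\frac23$. At $q=\frac14$, the line $3p/4$ lies above $\pi^0_B$ and touches it only at $0$ and $\frac23$. So Bob splits $p$ into these two points. This split crosses the kink of $\max(1,3p)$, and thus $\pi^1_S>\pi^0_S$ at $q=\frac14$. From any interior $q$, Sally can move to $\frac14$ with positive probability and reveal her type otherwise. This proves \eqref{eq:strict}.

By \eqref{eq:strict} and voluntary communication, the sender at an interior state never reveals fully. So in every round, an interior state has an interior child with positive probability. At round $0$ every interior state is inefficient, because $p\le\frac13$ and $p\ge\frac23$ cannot both hold, and so one of Sally's types prices at $3$. By induction, interior states are inefficient at every round.

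Finally, suppose some interior state has finite message complexity, and choose one with the smallest complexity $t$. By \eqref{eq:strict}, $t\ge1$. By Lemma~\ref{lem:mpw}(b), its interior children in round $t$ have complexity at most $t-1$, a contradiction.
\end{proof}

The matching game satisfies Lemma~\ref{lem:bbm}, which is the fact about trade on which the main theorem of \cite{mpw} rests. What it lacks is a ranking of Bob's types that is the same for all of Sally's types. Whether such a ranking, together with independent private values, forces every conversation to end is still open, even for two seller types.

\end{document}
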